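\documentclass[12pt]{amsart}

\newcommand{\rr}{\mathbb R}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\bo}{\bar\omega}
\newcommand{\cl}{\mathcal L}
\newcommand{\cd}{\mathcal D}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title[Stability threshold for circular vortices]{A logarithmic threshold for the stability in $L^1$ of circular vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Planar incompressible flow is considered at high Reynolds number.
The circular patch and the Lamb--Oseen vortex are shown to be orbitally stable in $L^1$, for all time,
under every perturbation of the vorticity whose relative mass is small compared to $1/\log\Rey$.
In an ideal fluid, bounded perturbations of either sign and of relative mass $\delta$
are controlled for a time exponential in $1/\delta$.
\end{abstract}

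\maketitle

The vorticity of a planar incompressible fluid with viscosity $\nu\ge0$ obeys
\begin{equation}\label{ns}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad u=\frac{x^\perp}{2\pi|x|^2}*\omega.
\end{equation}
There is a unique global solution when $\nu=0$ and the initial vorticity lies in $L^1\cap L^\infty$ \cite{yudo},
and also when $\nu>0$ and the initial vorticity is any finite measure \cite{gmo,gg}.
The transport term vanishes on radial functions, so a circular patch, a Gaussian, or a point vortex evolves by diffusion alone.
How large a disturbance can such a vortex survive, if its circulation is $\Gamma$ and the Reynolds number $\Rey=\Gamma/\nu$ is large?
Theorem \ref{main} answers this question up to a logarithm.
If a measure of total variation $\delta\Gamma$ is added to the initial vorticity, then the solution stays forever within
\[
C\,\Gamma\,(\delta\log\Rey)^{1/7}
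\]
of a translate of the undisturbed vortex, in the $L^1$ norm.
The disturbance may change sign, it may contain point vortices, and it need not have any finite moment.
Theorem \ref{ideal} is a companion estimate which remains valid for $\nu=0$.
Theorem \ref{relax} shows that a positive vortex of any shape, disturbed in the same way, comes near a Lamb--Oseen vortex
in a time polynomial in $\Rey$.

For ideal fluids, the stability in $L^1$ of the circular patch is due to Wan and Pulvirenti \cite{pw} and, in a form free of
any smallness assumption, to Sideris and Vega \cite{sv}. Other decreasing profiles are treated in \cite{mp,cl}; see also \cite{brown}.
In the whole plane these arguments use nonnegative vorticity and a bound on a moment of the perturbation.
For the Lamb dipole, a sign condition of this kind was recently removed in \cite{acjq}.
For viscous fluids, Gallay and Wayne \cite{gw} proved that every solution with integrable vorticity tends to a Lamb--Oseen vortex as $t\to\infty$.
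Their proof uses compactness. They obtain explicit bounds when the vorticity has one sign, or when the perturbation
has relative size ${\mathcal O}(\Rey^{-1})$ in a weighted $L^2$ space; see also \cite{gs}.
Gallay \cite{gallay} enlarged this to $\Rey^{-5/6}$, up to a logarithm.
These local results give decay in strong norms, which we do not.
To our knowledge, however, all earlier bounds in the whole plane which hold for all time and allow either sign require the perturbation to be smaller
than a negative power of $\Rey$.

Angular momentum gives no control once the vorticity can be negative, so we rely on the energy, following Kelvin, Arnold, and Burton \cite{burton}.
Lemma \ref{ellone} is a version of the inequality of \cite{sv} which tolerates diffusion.
In Lemma \ref{stab} the energy is reduced to a second moment, an idea taken from Yan and Yao \cite{yy}.
Lemma \ref{energy} shows that the disturbance costs an amount of energy of order $\delta$ each time that $t$ doubles.
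The main difficulty is to recover this loss.
We do so by keeping the remainder in the smoothing argument of Carlen and Loss \cite{carlen} and proving, in Lemma \ref{restore},
that it detects vorticity far from the core in proportion to its mass.
That step uses the stability of the logarithmic Sobolev inequality \cite{deffl}.

We do not prove that the logarithm is necessary, and the exponent $1/7$ is not meant to be sharp.
The inviscid estimate is not uniform in time.
Nor is anything asserted about the support of the vorticity.
The diameter of a patch can grow by an arbitrarily large factor \cite{fgl}, and the question of whether it can tend to infinity is not addressed here.

Write $G_a(x)=(4\pi a)^{-1}e^{-|x|^2/4a}$ for the heat kernel, $\|\cdot\|_p$ for the norm of $L^p(\rr^2)$, and
\[
\dist(f,W)=\inf_{c\in\rr^2}\|f(\cdot+c)-W\|_1.
\]
A number $M\ge1$ is fixed throughout, and constants depend only on $M$.
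A \emph{density} is a bounded nonnegative function with integral one and finite second moment. Its variance is
\[
V(f)=\min_c\int|x-c|^2f\,dx=\frac12\iint|x-y|^2f(x)f(y)\,dx\,dy.
\]
A function is \emph{circular} if it is radial and nonincreasing, and $f^*$ is the circular rearrangement of $f$.
For nonnegative functions with the same integral, $f\prec W$ means that
\[
\int(f-\lambda)_+\,dx\le\int(W-\lambda)_+\,dx\quad\mbox{for all }\lambda\ge0.
\]
This implies $\|f\|_p\le\|W\|_p$ for $1\le p\le\infty$. Given two densities, put
\[
q(s)=\int_{\pi|x|^2<s}(W-f)\,dx.
\]
By Fubini's theorem, for Lipschitz $\phi$,
\begin{equation}\label{layer}
\int\phi(\pi|x|^2)\,(f-W)\,dx=\int_0^\infty\phi'(s)\,q(s)\,ds.
\end{equation}

\begin{lemma}\label{ellone}
If $W$ is a circular density and $f\prec W$, then $q\ge0$, and for $0<S\le\infty$,
\[
\int_{\pi|x|^2<S}(f-W)_+\,dx\le2\left(\|W\|_\infty\int_0^Sq(s)\,ds\right)^{1/2}.
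\]
\end{lemma}

\begin{proof}
Let $w(s)$ be the value of $W$ on the circle $\pi|x|^2=s$, and set $w(s)=\|W\|_\infty$ for $s\le0$.
Taking $\lambda=w(s)$ in the definition of $\prec$, we get
\[
q(s)=\int(W-\lambda)_+\,dx-\int_{\pi|x|^2<s}(f-\lambda)\,dx\ge\int_{\pi|x|^2>s}(f-w(s))_+\,dx.
\]
Fix $b>0$. Integrate over $0<s<S$, and for each $x$ keep only those $s$ with $\pi|x|^2-b<s<\pi|x|^2$.
Since $w$ is nonincreasing and $f\le\|W\|_\infty$,
\[
\int_0^Sq(s)\,ds\ge b\int_{\pi|x|^2<S}\left(f(x)-w(\pi|x|^2-b)\right)_+dx.
\]
The function $w(\pi|x|^2-b)-W(x)$ is nonnegative and has integral $b\|W\|_\infty$.
So the left side of the desired inequality is at most $b^{-1}\int_0^Sq+b\|W\|_\infty$. Now minimize over $b$.
\end{proof}

Next, introduce the kernels
\[
K=-\frac1{2\pi}\log|x|,\qquad H_L=\frac1{4\pi}\log(L^2+|x|^2),\qquad K_L=K+H_L.
\]
Thus $K_L=(4\pi)^{-1}\log(1+L^2/|x|^2)$ is a positive kernel, cut off at the distance $L$.
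The corresponding energies and deficits are
\begin{gather*}
E(f)=\frac12\int f\,K*f\,dx,\qquad E_L(f)=\frac12\int f\,K_L*f\,dx,\\
D(f,W)=E(W)-E(f),\qquad D_L(f,W)=E_L(W)-E_L(f).
\end{gather*}
The deficits are unchanged by translations of $f$, and by dilations of $f$, $W$, and $L$ together which preserve mass.

\begin{lemma}\label{deficit}
If $W$ is a circular density and $f\prec W$ is a density, then
\begin{gather}
0\le D_L(f,W)\le D(f,W)\le D_L(f,W)+\frac{V(f)}{4\pi L^2},\label{cut}\\
D(f,W)\le\frac1{4\pi}\int_0^\infty\min\{\|W\|_\infty,s^{-1}\}\,q(s)\,ds,\label{upper}\\
D(f,W)\le\frac14\|W\|_\infty\,\left(V(f)-V(W)\right).\label{uppervar}
\end{gather}
\end{lemma}

\begin{proof}
Set
\[
P(\rho)=\iint_{|x-y|<\rho}\left[W(x)W(y)-f(x)f(y)\right]dx\,dy.
\]
By the Riesz inequality \cite{ll}, replacing $f$ by $f^*$ does not increase $P$.
Since $f^*\prec W$ and the convolution of circular functions is circular,
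the two factors $f^*$ can then be replaced by $W$, one at a time. Hence $P\ge0$. Moreover,
\begin{equation}\label{pairs}
D=\frac1{4\pi}\int_0^\infty P(\rho)\,\frac{d\rho}\rho,\qquad
D_L=\frac1{4\pi}\int_0^\infty\frac{L^2P(\rho)}{L^2+\rho^2}\,\frac{d\rho}\rho.
\end{equation}
This gives the first two inequalities in \eqref{cut}.
The third follows from $0\le H_L(x)-H_L(0)\le|x|^2/(4\pi L^2)$.

Because $f-W$ has integral zero, $E(f-W)\ge0$, and therefore
\[
D=-\int(f-W)\,K*W\,dx-E(f-W)\le-\int(f-W)\,K*W\,dx.
\]
As a function of $s=\pi|x|^2$, the potential $-K*W$ has derivative $(4\pi s)^{-1}\int_{\pi|x|^2<s}W\,dx$.
So \eqref{upper} follows from \eqref{layer}.
To obtain \eqref{uppervar}, put the center of mass of $f$ at the origin and use \eqref{layer} with $\phi(s)=s$.
\end{proof}

\begin{lemma}\label{stab}
Let $W\le MG_b$ be a circular density, and let $f\prec W$ be a density.
If $D_L(f,W)\le\eta$ for some $L$ with $L^2\ge b/\eta$, and in particular if $D(f,W)\le\eta$, then
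\[
\dist(f,W)\le C\eta^{3/7}.
\]
\end{lemma}

\begin{proof}
We may assume that $b=1$ and that $\eta$ is small. Put $R^2=128\log(1/\eta)$. Then $R\le L$, and
\begin{equation}\label{tails}
\iint_{|x-y|\ge R/4}W(x)W(y)\,dx\,dy+\int_{|x|>R}|x|^2W\,dx\le C\eta.
\end{equation}
By \eqref{pairs}, $\int_0^RP(\rho)\,d\rho/\rho\le8\pi\eta$, so $P(\rho)\le C\eta$ for some $\rho$ in $[R/4,R/2]$.
Together with \eqref{tails}, this gives
\[
\iint_{|x-y|\ge R/2}f(x)f(y)\,dx\,dy\le C\eta.
\]
Hence there is a ball $B$ of radius $R/2$ with $m=\int_Bf\,dx\ge1-C\eta$.
Translate $f$ so that its restriction to $B$ has center of mass at the origin. Then $B\subset\{|x|<R\}$, and
\begin{align*}
2m\int_B|x|^2f\,dx&\le\iint\min\{|x-y|^2,R^2\}f(x)f(y)\,dx\,dy\\
&\le2V(W)+\int_0^R2\rho P(\rho)\,d\rho\le2V(W)+CR^2\eta.
\end{align*}
Using \eqref{layer} and \eqref{tails}, we find that
\[
\int_0^{\pi R^2}q(s)\,ds=\pi\int\min\{|x|^2,R^2\}(f-W)\,dx\le CR^2\eta.
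\]
Lemma \ref{ellone} now yields $\|f-W\|_1=2\int(f-W)_+\,dx\le CR\eta^{1/2}+C\eta$.
\end{proof}

We turn to the flow. Until the theorems are stated, $0\le\nu\le1$, and $\omega$ is the solution of \eqref{ns} with
\begin{equation}\label{data}
\omega(0)=\sigma+\mu,\qquad\sigma\le MG_1,\qquad\|\mu\|_1\le\delta,
\end{equation}
where $\sigma$ is a density, $\mu\in L^1\cap L^\infty$, and $0<\delta\le1$.
Split $\omega=f+\zeta$, where $f$ and $\zeta$ solve the linear equation
\begin{equation}\label{linear}
\partial_tv+u\cdot\nabla v=\nu\Delta v
\end{equation}
with the initial values $\sigma$ and $\mu$, respectively.
We shall use the comparison theorem for divergence-free drifts \cite{atl,ggl}:
a nonnegative solution of \eqref{linear} with $v(0)\in L^1\cap L^\infty$ satisfies $v(t)\prec G_{\nu t}*v(0)^*$.
(When $\nu=0$, convolution with $G_0$ is the identity, and $v(t)$ is a rearrangement of $v(0)$.)
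Applied to the data $\sigma$ and $|\mu|$, it gives
\begin{gather}
f(t)\prec\bo(t):=G_{\nu t}*\sigma^*,\qquad\bo(t)\le MG_{1+\nu t},\label{comp}\\
\|\zeta(t)\|_1\le\delta,\qquad\|\zeta(t)\|_\infty\le\min\{\|\mu\|_\infty,\delta/(4\pi\nu t)\}.\label{small}
\end{gather}
When $\nu t>0$ we also have $\bo(t)\prec G_{\nu t}$, since $\bo(t)$ is an average of translates of $G_{\nu t}$.

The variance of $f$ can be bounded crudely when $\nu>0$.
The velocity induced by $f$ contributes nothing to its derivative, by antisymmetry.
The velocity induced by $\zeta$ is at most $C\|\zeta\|_1^{1/2}\|\zeta\|_\infty^{1/2}\le C\delta(\nu t)^{-1/2}$.
Thus $V(f)'\le4\nu+C\delta(\nu t)^{-1/2}V(f)^{1/2}$, and so
\begin{equation}\label{var}
V(f(t))^{1/2}\le\left(V(\sigma)+4\nu t\right)^{1/2}+C\delta\,(t/\nu)^{1/2}.
\end{equation}

\begin{lemma}\label{energy}
Let $W(t)$ be either $\bo(t)$ or, if $\nu t_1>0$, $G_{\nu t}$.
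Put $\beta(t)=\|f(t)\|_\infty+\|\zeta(t)\|_\infty$. Then for $0\le t_1<t_2$ and $L>0$,
\begin{multline}\label{balance}
\Big[D_L(f,W)\Big]_{t_1}^{t_2}+\nu\int_{t_1}^{t_2}\left(\|W\|_2^2-\|f\|_2^2\right)dt\\
\le C\delta\log\left(2+L^2\beta(t_1)\right)+C\delta\nu\int_{t_1}^{t_2}\beta\,dt+\frac{Ct_2}{L^2}.
\end{multline}
If $0<\nu\le1/2$ and $\nu\le t_1<t_2$, then with $\Lambda=\log(1/\nu\delta)$,
\begin{equation}\label{drift}
\Big[D(f,W)\Big]_{t_1}^{t_2}+\nu\int_{t_1}^{t_2}\left(\|W\|_2^2-\|f\|_2^2\right)dt
\le C_1\delta\left(\Lambda+\log\frac{t_2}{t_1}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=(\nabla H_L)*\omega$. Since $u$ is orthogonal to $(\nabla K)*\omega$,
\[
\frac d{dt}E_L(\omega)+\nu\|\omega\|_2^2=\int\omega\,u\cdot\Phi\,dx+\nu\int\omega\,\nabla\cdot\Phi\,dx.
\]
This is justified by mollifying $K_L$, whose gradient is integrable.
After the usual symmetrization \cite{schochet}, the first term on the right becomes
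\[
\frac1{4\pi}\iint\frac{(x-y)^\perp\cdot(\Phi(x)-\Phi(y))}{|x-y|^2}\,\omega(x)\omega(y)\,dx\,dy.
\]
Now $\|\omega\|_1\le2$ and $\|\nabla\Phi\|_\infty\le CL^{-2}$, so
\begin{equation}\label{flux}
\left|\frac d{dt}E_L(\omega)+\nu\|\omega\|_2^2\right|\le CL^{-2}.
\end{equation}
The same holds for $W$, which is also a solution of \eqref{ns}.

It remains to pass from $\omega$ to $f$. The function $k=2f+\zeta$ satisfies $\|k\|_1\le3$ and $\|k\|_\infty\le2\beta$.
Splitting the convolution at the distance $\beta^{-1/2}$ shows that $\|K_L*k\|_\infty\le C\log(2+L^2\beta)$. Therefore
\begin{gather*}
|E_L(\omega)-E_L(f)|=\frac12\left|\int\zeta\,K_L*k\,dx\right|\le C\delta\log(2+L^2\beta),\\
\|\omega\|_2^2-\|f\|_2^2=\int\zeta k\,dx\le2\delta\beta.
\end{gather*}
As $\beta$ is nonincreasing, \eqref{balance} follows by integrating \eqref{flux} for $\omega$ and for $W$, and subtracting.

For \eqref{drift}, take $L^2=t_2/(\nu\delta)$. By \eqref{comp} and \eqref{small}, $\beta(t)\le1/(\nu t)$,
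so the right side of \eqref{balance} is at most $C\delta(\Lambda+\log(t_2/t_1))$.
By \eqref{var}, $V(f(t_2))\le Ct_2/\nu$. According to \eqref{cut}, replacing $D_L$ by $D$ then costs at most $C\delta$.
\end{proof}

The right side of \eqref{drift} is unbounded as $t_2\to\infty$, and the next two lemmas show that the integral on the left makes up for this.
Write $g=G_1$. For $F\ge0$ and $p>0$, define
\[
\cl_p(F)=\frac4p\int|\nabla\sqrt F|^2dx-\int F\log F\,dx-\left(2+\log\frac{4\pi}p\right)\int F\,dx.
\]
This vanishes at $F=G_{1/p}=g^p/\|g\|_p^p$.
The theorem of Dolbeault, Esteban, Figalli, Frank, and Loss \cite{deffl} says that every density $F$ satisfies
\begin{equation}\label{lsi}
\inf_{c\in\rr^2}\big\|\sqrt F-\sqrt{G_{1/p}}(\cdot-c)\big\|_2^2\le C\,\cl_p(F),
\end{equation}
with an absolute constant. (It is stated there for functions $v$ on Gauss space.
Setting $v=\sqrt F\,e^{\pi|x|^2/2}$ gives \eqref{lsi} for $p=4\pi$, and the other cases follow by dilation.)
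In particular $\cl_p\ge0$ on densities. Multiplying by a constant, we see that
\begin{equation}\label{mass}
\cl_p(F)\ge m\log(1/m),\quad\mbox{where }m=\int F\,dx.
\end{equation}
For a density $h\prec g$ and $0<\theta<1/2$, set
\begin{gather*}
Z(h)=\|g\|_2^2-\|h\|_2^2,\qquad\kappa_p(h)=\cl_p\left(h^p/\|h\|_p^p\right),\\
X_\theta(h)=Z(h)+\int_{1+\theta}^2\min\{1,\kappa_p(h)\}\,dp.
\end{gather*}
All three quantities are nonnegative.

\begin{lemma}\label{smooth}
Let $\nu>0$ and $h(t,x)=\nu t\,f(t,\sqrt{\nu t}\,x)$, so that $h(t)\prec g$. If $0<t_1<\theta t_2$, then
\[
\int_{t_1}^{\theta t_2}X_\theta(h(t))\,\frac{dt}t\le(1+64\pi)\int_{t_1}^{t_2}Z(h(t))\,\frac{dt}t.
\]
\end{lemma}

\begin{proof}
For $t>0$, the function $h$ is smooth and positive, with Gaussian decay.
It satisfies $t\partial_th+v\cdot\nabla h=\Delta h+\frac12\nabla\cdot(xh)$, with a divergence-free field $v$.
Hence, with $F=h^p/\|h\|_p^p$,
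\begin{align*}
t\,\partial_t\log\|h\|_p&=\frac{p-1}p\left(1-\frac4p\int|\nabla\sqrt F|^2dx\right),\\
\partial_p\log\|h\|_p&=\frac1{p^2}\int F\log F\,dx.
\end{align*}
The same formulas hold for $g$. As in \cite{carlen}, fix $T>0$ and let the exponent vary according to $1/p=1-t/(2T)$, for $0<t\le T$. Then
\[
\frac d{dt}\log\frac{\|g\|_p}{\|h(t)\|_p}=\frac1{2T}\,\kappa_p(h(t)).
\]
The logarithm on the left is nonnegative. So its value $r$ at $t=T$ is at least $(2T)^{-1}\int_0^T\kappa_p\,dt$.
Since $8\pi Z(h(T))=1-e^{-2r}\ge\frac12\min\{1,r\}$, we obtain
\[
16\pi Z(h(T))\ge\frac1{2T}\int_0^T\min\{1,\kappa_p(h(t))\}\,dt.
\]
Integrate this against $dT/T$ over $(t_1,t_2)$, and for fixed $t$ use $p$ in place of $T$ as the variable of integration. The result is
\[
16\pi\int_{t_1}^{t_2}Z(h(T))\,\frac{dT}T\ge\int_{t_1}^{t_2}\frac{dt}t\int_{2t_2/(2t_2-t)}^2\min\{1,\kappa_p(h(t))\}\,\frac{dp}{p^2}.
\]
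The lower limit of the inner integral is at most $1+\theta$ when $t\le\theta t_2$.
\end{proof}

\begin{lemma}\label{restore}
There is an absolute constant $\theta_0>0$ with the following property. Let $\Lambda\ge1$ and $e^{-\Lambda}\le\theta\le\theta_0/\Lambda$.
If $h\prec g$ is a density with $V(h)\le e^{2\Lambda}$ and $X_\theta(h)\le\theta$, then
\[
D(h,g)\le C\left(\theta\Lambda+\theta^{1/3}\right).
\]
\end{lemma}

\begin{proof}
Note that $h\le1/(4\pi)$. We first locate the core.
There is a $p\in[3/2,2]$ with $\kappa_p(h)\le2\theta$.
Put $\alpha=\|h\|_p/\|g\|_p\le1$. After a translation of $h$, \eqref{lsi} gives
\[
\|h-\alpha g\|_2\le2\,\|h^{p/2}-(\alpha g)^{p/2}\|_2\le C\theta^{1/2}.
\]
Since $Z(h)\le\theta$, this forces $\alpha\ge1-C\theta^{1/2}$, and so $\|h-g\|_2\le C\theta^{1/2}$.
Splitting the following integral at $|x|^2=4\log(1/\theta)$, we get
\begin{equation}\label{core}
\|h-g\|_1=2\int(g-h)_+\,dx\le C\left(\theta\log(1/\theta)\right)^{1/2}.
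\end{equation}
In particular, half of the mass of $h$ lies in $\{|x|\le4\}$. The bound on the variance therefore gives
\begin{equation}\label{moment}
\int|x|^2h\,dx\le Ce^{2\Lambda}.
\end{equation}

The next step is to prove that
\begin{equation}\label{far}
\int_{|x|>4/\theta}h\,dx\le C\theta.
\end{equation}
Choose $\rho\in[1/\theta,3/\theta]$ so that the annulus $\rho<|x|<\rho+1$ carries mass at most $\theta$.
Take smooth cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_j|\le C$,
such that $\chi_1=1$ for $|x|\le\rho$ and $\chi_2=1$ for $|x|\ge\rho+1$.
For any $p\in(1,2]$, put $F=h^p/\|h\|_p^p$, $F_j=\chi_j^2F$, and $m_j=\int F_j\,dx$.
Since $\|h\|_2^2\le\|h\|_p^p\le1$, we have $h^p\le F\le Ch$. Direct computation gives
\begin{align*}
\cl_p(F_1)+\cl_p(F_2)&=\cl_p(F)+\sum_{j=1}^2\int F\left(\frac4p|\nabla\chi_j|^2-\chi_j^2\log\chi_j^2\right)dx\\
&\le\kappa_p(h)+C\theta,
\end{align*}
because the integrands vanish outside the annulus.
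By \eqref{mass}, $\cl_p(F_1)\ge0$. By \eqref{core}, $m_2\le1/e$, so \eqref{mass} also gives $m_2\le\cl_p(F_2)$.
Using $F_2\le Ch$ and discarding the gradient term in $\cl_p(F_2)$, we find that
\begin{multline}\label{entropy}
\int_{|x|>\rho+1}h^p\log\frac1h\,dx\le\int F_2\log\frac1{F_2}\,dx+Cm_2\\
\le\cl_p(F_2)+Cm_2\le C\left(\kappa_p(h)+\theta\right).
\end{multline}

Let $A$ be any measurable subset of
\[
A_0=\{x:|x|>\rho+1,\ h(x)\ge e^{-6\Lambda}\}
\]
for which $\int_Ah\,dx\le1/\Lambda$.
Then $\int_Ah^p\log(1/h)\,dx\le6$, and so \eqref{entropy} implies
\[
\int_Ah^p\log\frac1h\,dx\le C\left(\min\{1,\kappa_p(h)\}+\theta\right).
\]
Integration over $1+\theta<p<2$ removes the logarithm, leaving
\[
\int_A(h^{1+\theta}-h^2)\,dx\le C\theta.
\]
On $A$ we have $h^\theta\ge e^{-6\theta_0}\ge1/2$ and $h\le1/4$. Hence $\int_Ah\,dx\le C\theta$.
If $\theta_0$ is small, this bound is less than $1/\Lambda$. Thus no subset of $A_0$ has mass exactly $1/\Lambda$, and we may take $A=A_0$.
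Finally, splitting at $|x|=e^{2\Lambda}$ and using \eqref{moment}, we see that the set where $h<e^{-6\Lambda}$
carries mass at most $Ce^{-2\Lambda}\le C\theta$. This proves \eqref{far}.

Now apply \eqref{upper} with $W=g$. By \eqref{core}, \eqref{far}, and \eqref{moment},
\[
q(s)\le
\begin{cases}
C(\theta\log(1/\theta))^{1/2}&\mbox{for all }s,\\
C\theta&\mbox{for }s\ge16\pi/\theta^2,\\
Ce^{2\Lambda}/s&\mbox{for all }s.
\end{cases}
\]
Use the first bound up to $s=16\pi/\theta^2$, the second from there up to $s=e^{4\Lambda}$, and the third beyond. This gives
\[
D(h,g)\le C\theta^{1/2}\log^{3/2}(1/\theta)+C\theta\Lambda+Ce^{-2\Lambda},
\]
which implies the assertion.
\end{proof}

\begin{lemma}\label{trap}
Let $0<\nu\le1/2$ and $\Lambda=\log(1/\nu\delta)$, and suppose that $\delta\Lambda$ is sufficiently small. Put
\[
\cd(t)=D(f(t),G_{\nu t}),\qquad\epsilon=\delta\Lambda+\delta^{1/3}.
\]
Then for $1/\nu\le t_0<t$,
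\[
\cd(t)\le C\epsilon+\left(\cd(t_0)-\delta\log(t/t_0)\right)_+.
\]
\end{lemma}

\begin{proof}
Let $h$ be as in Lemma \ref{smooth}. By scaling,
\[
\cd(t)=D(h(t),g),\qquad\nu\left(\|G_{\nu t}\|_2^2-\|f(t)\|_2^2\right)=Z(h(t))/t.
\]
For $t\ge1/\nu$, \eqref{var} gives $V(h(t))\le C/\nu^2\le e^{2\Lambda}$.
Choose $\theta=(1+64\pi)(C_1+1)\delta$, with $C_1$ as in \eqref{drift}.
By Lemma \ref{restore}, there is a constant $C_0$ such that $X_\theta(h(t))>\theta$ whenever $t\ge1/\nu$ and $\cd(t)>C_0\epsilon$.

We may assume that $\cd(t)>C_0\epsilon$. Let $t_1$ be the last time in $[t_0,t]$ at which the continuous function $\cd$ is at most $C_0\epsilon$,
and let $t_1=t_0$ if there is no such time. Then $X_\theta(h)>\theta$ on $(t_1,t)$, and Lemma \ref{smooth} gives
\[
\int_{t_1}^tZ(h(s))\,\frac{ds}s\ge(C_1+1)\,\delta\left(\log\frac t{t_1}-\log\frac1\theta\right).
\]
This is also true, trivially, if $\theta t\le t_1$. Since $\log(1/\theta)\le\Lambda$, insertion into \eqref{drift} yields
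\[
\cd(t)\le\cd(t_1)-\delta\log(t/t_1)+C\delta\Lambda.
\]
Either $t_1=t_0$ or $\cd(t_1)\le C_0\epsilon$, and the result follows in both cases.
\end{proof}

We now restore the physical parameters. Call $\sigma$ a \emph{vortex of circulation $\Gamma$ and size $a$} if
\[
0\le\sigma\le M\Gamma G_a\quad\mbox{and}\quad\int\sigma\,dx=\Gamma.
\]
The circular patch of radius $r$ and unit strength is an example, with $a=r^2/4$ and $M=e$.
So is the Gaussian $\Gamma G_a$, with $M=1$.
The function $(a/\Gamma)\,\omega(at/\Gamma,\sqrt a\,x)$ solves \eqref{ns} with viscosity $\nu/\Gamma$.
In the proofs we may therefore take $\Gamma=a=1$, which is the setting of \eqref{data}.
We may also assume that the right side of each estimate is small, since the left side never exceeds $3\Gamma$.

\begin{theorem}\label{ideal}
Let $\sigma$ be a circular vortex of circulation $\Gamma$ and size $a$, and let $0\le\nu\le\Gamma$.
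Suppose that $\omega(0)=\sigma+\mu$, where $\|\mu\|_\infty\le M\Gamma/a$ and $\|\mu\|_1\le\delta\Gamma$, with $0<\delta\le1$. Then
\[
\dist(\omega(t),G_{\nu t}*\sigma)\le C\,\Gamma\left[\delta\log(2+\Gamma t/a)\right]^{1/3},
\]
for all $t\ge0$.
\end{theorem}

\begin{proof}
Here $f(0)=\bo(0)$, and $\beta(t)\le C/(1+\nu t)$ by \eqref{comp} and \eqref{small}.
Apply \eqref{balance} on $[0,t]$ with $W=\bo$ and $L^2=(2+t)/\delta$. The integral on the left is nonnegative, so
\[
D_L(f(t),\bo(t))\le C\delta\log\frac{2+t}\delta\le C\left[\delta\log(2+t)\right]^{7/9}.
\]
Now use Lemma \ref{stab} with $b=1+\nu t$, and recall that $\|\omega-f\|_1\le\delta$.
\end{proof}

\begin{theorem}\label{main}
Let $\sigma$ be a circular vortex of circulation $\Gamma$ and any size, or a point vortex of circulation $\Gamma$ at the origin.
Let $\nu>0$ and $\Rey=\Gamma/\nu\ge2$.
Suppose that $\omega(0)=\sigma+\mu$, where $\mu$ is a signed measure of total variation at most $\delta\Gamma$, with $0<\delta\le1$. Then
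\[
\dist(\omega(t),G_{\nu t}*\sigma)\le C\,\Gamma\,(\delta\log\Rey)^{1/7},
\]
for all $t>0$. The constant $C$ depends only on $M$.
\end{theorem}

\begin{proof}
Convolution of the initial data with $G_b$ preserves the hypotheses, adding $b$ to the size of the vortex.
As $b\to0$, the corresponding solutions obey uniform Gaussian bounds and converge to $\omega(t)$ in $L^1$, for each $t>0$ \cite{gmo,gg}.
So it is enough to treat data of the form \eqref{data}, with $\sigma=\sigma^*$.
We use the notation of Lemma \ref{trap}, which applies because $\delta\log\Rey$ is small.

Since $V(\bo(t))=V(\sigma)+4\nu t$, it follows from \eqref{uppervar} and \eqref{var} that $D(f,\bo)\le C\delta$ for $0\le t\le\nu$.
Put $t_0=1/(\nu\delta)$. Then $\log(t_0/\nu)\le2\Lambda$, and \eqref{drift} with $W=\bo$ gives
\[
D(f,\bo)\le C\delta\Lambda\quad\mbox{for }0\le t\le t_0.
\]
Another application of \eqref{uppervar} shows that
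\begin{equation}\label{switch}
0\le\cd(t)-D(f(t),\bo(t))=D(\bo(t),G_{\nu t})\le C/(\nu t).
\end{equation}
Thus $\cd(t_0)\le C\delta\Lambda$. By Lemma \ref{trap}, $D(f,\bo)\le\cd\le C\epsilon$ for all $t\ge t_0$.
We have shown that
\[
D(f(t),\bo(t))\le C\epsilon\le C(\delta\log\Rey)^{1/3}
\]
at all times. The theorem follows from Lemma \ref{stab} and \eqref{small}.
\end{proof}

\begin{theorem}\label{relax}
Let $\sigma$ be any vortex of circulation $\Gamma$ and size $a$, not necessarily circular,
and let $\nu$, $\mu$, and $\omega$ be as in Theorem \ref{main}. Then
\[
\dist(\omega(t),\Gamma G_{\nu t})\le C\,\Gamma\,(\delta\log\Rey)^{1/7},
\]
whenever $\nu t>a\,e^{C/\delta}$.
\end{theorem}

\begin{proof}
Reduce to \eqref{data} as before. This time \eqref{uppervar} and \eqref{var} give only $D(f,\bo)\le C$ at $t=\nu$.
By \eqref{drift} and \eqref{switch}, $\cd(t_0)\le C$ at $t_0=1/(\nu\delta)$.
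Lemma \ref{trap} shows that $\cd(t)\le C\epsilon$ as soon as $\delta\log(t/t_0)\ge\cd(t_0)$,
and this holds when $\nu t>e^{C/\delta}$, for a larger $C$.
Apply Lemma \ref{stab} with $W=G_{\nu t}$.
\end{proof}

With $\delta=\eta/\log\Rey$, the error in the last two theorems is $C\Gamma\eta^{1/7}$,
and the waiting time in Theorem \ref{relax} is $(a/\nu)\,\Rey^{C/\eta}$.

\end{document}
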